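\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{review}[theorem]{Review}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BX}{\cB\langle X\rangle}
\newcommand{\muov}{\mu^{(\mathrm{ov})}_{a,y}}
\newcommand{\ov}{\mathrm{o}_{a,y}}
\newcommand{\Spec}{\operatorname{Spec}}
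\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Top}{\operatorname{top}}

\title[Overlap measures for polynomial free noise]{Absolute continuity of the overlap measure\\ for polynomial free noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a$ be a selfadjoint random variable which is free from a von Neumann algebra $\cB$, and let $y$ be a selfadjoint polynomial in $a$ and elements of $\cB$. We determine exactly when the overlap measure of $a$ and $y$ is absolutely continuous with respect to $\mu_a\times\mu_y$. It always is, except when $\mu_a$ is not purely atomic and $y=u\lambda(a)u^*$, with $\lambda$ a non-constant real polynomial and $u\in\cB$ a unitary of non-zero trace. In particular, absolute continuity holds for $y=P(a,b)$ if $P$ has degree $d\geq1$ in $b$ and the spectrum of $b$ has more than $d$ points, and this threshold is sharp. Fevrier, Nica and Szpojankowski had treated $a+b$ and $a^{1/2}ba^{1/2}$. We also express the overlap function through matrix-valued subordination, and show that it is rational in the signal variable, of bounded degree, off a bounded number of points. No regularity is assumed for any of the distributions.
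\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem description.}
Let $(\cA,\varphi)$ be a $W^*$-probability space, by which we always mean a von Neumann algebra with a faithful normal tracial state. We fix a selfadjoint \emph{signal} $a\in\cA$, with distribution $\mu$, and a unital von Neumann subalgebra $\cB\subseteq\cA$ of \emph{noise variables} which is free from $a$. The \emph{observation} is a selfadjoint element $y$ of the algebra generated by $a$ and $\cB$ (no closure is taken), with distribution $\mu_y$. Examples are $a+b$, $i(ab-ba)$ and $b_1ab_1^*+b_2$. The joint distribution of the noise variables is arbitrary.

The \emph{overlap measure} $\muov$ is the probability measure on $\bR^2$ for which
\[
\int_{\bR^2} f(s)g(t)\,d\muov(s,t)=\varphi\bigl(f(a)g(y)\bigr)
\]
whenever $f,g$ are bounded Borel functions. Its marginals are $\mu$ and $\mu_y$. If $\muov\ll\mu\times\mu_y$, then the density $\ov$ is called the \emph{overlap function}. It is the free counterpart of the rescaled squared inner products between the eigenvectors of two matrices. It also solves the free denoising problem for all functions of the signal at once, since
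\begin{equation}\label{eqn:denoiser}
E\bigl(f(a)\mid y\bigr)=h(y),\qquad h(t)=\int_\bR f(s)\,\ov(s,t)\,d\mu(s).
\end{equation}
This paper answers two questions: for which $y$ does the overlap function exist, and what is it?

\subsection{Relation to earlier work on free denoising.}
Fevrier, Nica and Szpojankowski \cite[Theorems 1.1 and 1.5]{FNS} proved that the overlap function exists, and computed it, for $y=a+b$ and for $y=a^{1/2}ba^{1/2}$, with $a,b$ non-scalar (and positive in the second case). Their proof combines Biane's subordination \cite{Biane} with the regularity theory of free convolutions. It uses that $\mu_y$ has no singular continuous part, and that the subordination function extends continuously to $\bR$, with non-real values in the bulk. As far as we know, there is no such theory for general polynomials in variables with general distributions. For instance, in Ho's work on eigenvector delocalization for polynomials \cite{Ho}, boundary regularity of the subordination functions is a hypothesis.

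For a general $y=P(a,b)$, \cite[Theorem 1.7]{FNS} identifies $E(f(a)\mid y)$ through the distribution of a polynomial in $c$-free variables. Celestino, Lehner and Szpojankowski \cite{CLS} then gave a method for computing the moment series of such distributions. This approach does not decide whether an overlap function exists. If $d\muov(s,t)=d\mu(s)\,dk_s(t)$, it uses the absolute continuity with respect to $\mu_y$ of the averages $\int f(s)k_s\,d\mu(s)$, which holds even for $y=a$. An overlap function requires the absolute continuity of almost every individual $k_s$.

\subsection{Description of results -- absolute continuity.}
There is an evident way to produce a singular part, namely to conjugate a polynomial in $a$ by a unitary from $\cB$. Our main result says that there is no other.

\begin{theorem}\label{thm:main}
Let $a,\cB,y$ be as in Section 1.1. One has $\muov\ll\mu\times\mu_y$, unless both of the following conditions hold:
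\begin{itemize}
\item[(i)] $\mu$ is not purely atomic;
\item[(ii)] $y=u\,\lambda(a)\,u^*$, for a non-constant real polynomial $\lambda$ and a unitary $u\in\cB$ with $\varphi(u)\neq0$.
\end{itemize}
If both hold, then $\muov$ has a non-zero singular part. It is $|\varphi(u)|^2$ times the image of the continuous part of $\mu$ under $s\mapsto(s,\lambda(s))$.
\end{theorem}

For a single noise variable this gives a criterion in which the signal does not appear.

\begin{corollary}\label{cor:degree}
Let $a,b$ be free selfadjoint elements, and let $P\in\bC\langle X,Y\rangle$ be selfadjoint, of degree $d\geq1$ in $Y$. If $\Spec(b)$ has more than $d$ points, then $a$ and $P(a,b)$ have an overlap function. For each $d$, this can fail when $\Spec(b)$ has $d$ points.
\end{corollary}

For $d=1$ the hypothesis is just that $b$ is not a scalar. This case contains the absolute continuity statements of \cite[Theorems 1.1 and 1.5]{FNS} (for the second, use $a^{1/2}$ as the signal), and it also covers the commutator and the anticommutator. If $\Spec(b)$ is infinite, then every polynomial in which $Y$ occurs is covered.

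\subsection{Description of results -- the overlap function.}
Write $y=P(a)$, where $P$ is a selfadjoint element of the algebra $\BX$ of polynomials in $X$ with non-commuting coefficients from $\cB$. Let $\partial$ be the free difference quotient (Notation \ref{not:poly}), and let $n$ be the least number of elementary tensors needed to write $\partial P$. Thus $n=1$ for $a+b$, and $n\leq2$ for $i(ab-ba)$.

We choose a selfadjoint linearization $L=\gamma\otimes X+\beta$ of $P$, with $\gamma\in M_m(\bC)$ and $\beta\in M_m(\cB)$. Let $\omega$ be the $M_m(\bC)$-valued subordination function of $\gamma\otimes a+\beta$ with respect to $\gamma\otimes a$ (see Review \ref{rev:lin}). We write $G_\rho(z)=\int(z-t)^{-1}d\rho(t)$ for the Cauchy transform of a measure $\rho$.

\begin{theorem}\label{thm:formula}
For $z\in\bC^+$ and $s\in\bR$, the following are well defined:
\begin{equation}\label{eqn:R}
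\Gamma(z)=\lim_{\delta\downarrow0}\omega(ze_{11}+i\delta I_m)^{-1},\qquad
R(z,s)=\bigl[(I_m-s\Gamma(z)\gamma)^{-1}\Gamma(z)\bigr]_{11}.
\end{equation}
Outside the exceptional case of Theorem \ref{thm:main}, the overlap function is described as follows.

\noindent $1^o$ For $(\mu\times\mu_y)$-almost every $(s,t)$,
\begin{equation}\label{eqn:ratio}
\ov(s,t)=\lim_{\varepsilon\downarrow0}\frac{\im R(t+i\varepsilon,s)}{\im G_{\mu_y}(t+i\varepsilon)}.
\end{equation}

\noindent $2^o$ The boundary value $\Gamma(t)$ exists for Lebesgue almost every $t$. If $f_y$ is the density of the absolutely continuous part $\mu_y^{\mathrm{ac}}$ of $\mu_y$, then for $(\mu\times\mu_y^{\mathrm{ac}})$-almost every $(s,t)$,
\begin{equation}\label{eqn:bulk}
\ov(s,t)=-\frac{1}{\pi f_y(t)}\,\im\bigl[(I_m-s\Gamma(t)\gamma)^{-1}\Gamma(t)\bigr]_{11}.
\end{equation}

\noindent $3^o$ For $\mu_y$-almost every $t$, the function $\ov(\cdot,t)$ agrees, $\mu$-almost everywhere off a set of at most $n$ points, with a quotient of two polynomials of degree at most $2n$.
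\end{theorem}

For $y=a+b$ one has $m=1$, $\gamma=1$ and $\Gamma=1/\omega$, and \eqref{eqn:bulk} is the formula of \cite[Theorem 1.1]{FNS}. The expression \eqref{eqn:R} is a form of Voiculescu's subordination theorem \cite{Voiculescu}. What Theorem \ref{thm:main} adds is that the limit \eqref{eqn:ratio} accounts for all the mass of $\muov$, so that \eqref{eqn:denoiser} is valid.

\subsection{The method, and its sources.}
The proof of Theorem \ref{thm:main} does not study boundary values of $\omega$. We realize the $k_s$ as spectral measures of operators $y_s$ which differ from each other by finite rank. A singular part of $\muov$ forces uncountably many $y_s$ to have distinct eigenvalues $t$. Each of these yields an identity which formally reads
\[
q(a)\,(y-t)^{-1}p(a)=(a-s)^{-1}+r(a),\qquad p,q,r\in\BX .
\]
Such identities lie on an algebraic curve. By following the curve to $t=\infty$ we show that they survive when $a$ is replaced by any other element. We then substitute an $x$ with finite spectrum, find that $P(x)$ has finite spectrum, and deduce the form of $P$.

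Several of the tools have precedents. The operators $y_s$ come from the $c$-free product construction of \cite{BLS}, and we treat them by the classical Aronszajn--Krein formula. Finite rank commutators with a projection onto a set of reduced words go back to Connes, and were used by Linnell \cite{Linnell} and Duchamp--Reutenauer \cite{DR}; see \cite{MSY} for their use in free probability. Von Neumann ranks were applied to atoms of free polynomials in \cite{ACSY}. The proof of Lemma \ref{lem:zariski} is modelled on the construction of transcendental extensions of rank functions \cite{Jaikin,JiangLi}. The passage from a one-parameter family of identities to a structure theorem is in the spirit of Vol\v{c}i\v{c}'s free Bertini theorem \cite{Volcic}, and of the results on isospectral polynomials in \cite{SV}. Finally, Proposition \ref{prop:eigen} is related to the dichotomies for pairs of subalgebras obtained from $1$-bounded entropy in \cite{HJK}. Those concern unitary conjugacy of corners, and do not say for which polynomials it occurs.

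\subsection{Organization of the paper.}
Section \ref{sec:frame} sets up the framework, and Section \ref{sec:dis} describes the two disintegrations of $\muov$. Section \ref{sec:sing} derives the identities above from a singular part, and Section \ref{sec:change} transfers them to other signals. Theorem \ref{thm:main} and Corollary \ref{cor:degree} are proved in Section \ref{sec:proof}. Section \ref{sec:formula} contains the proof of Theorem \ref{thm:formula} and an example.

\section{The framework of reduced words}\label{sec:frame}

We may and do assume that $\cA$ is generated by $a$ and $\cB$. Put $H=L^2(\cA,\varphi)$. This is an $\cA$-bimodule, and we write $\varphi(\xi)=\langle\xi,1\rangle$ for $\xi\in H$.

\begin{notation}\label{not:poly}
We identify $\BX$ with $\bigoplus_{j\geq0}\cB^{\otimes(j+1)}$, where $b_0\otimes\cdots\otimes b_j$ stands for the monomial $b_0Xb_1\cdots Xb_j$, of degree $j$. The involution fixes $X$. The free difference quotient is
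\[
\partial(b_0Xb_1\cdots Xb_j)=\sum_{i=1}^{j}b_0X\cdots Xb_{i-1}\otimes b_iX\cdots Xb_j ,
\]
and we abbreviate $\partial Q=\sum Q'\otimes Q''$. We fix $P=P^*\in\BX$ with $y=P(a)$. Let $\cP$ be the unital subalgebra of $\BX$ generated by $X$ and the finitely many coefficients in some expression of $P$. It has countable dimension, and $\partial\cP\subseteq\cP\otimes\cP$.
\end{notation}

\begin{review}\label{rev:words}
Let $\cA_1,\cA_2$ be free von Neumann subalgebras of a $W^*$-probability space. We write $c^\circ$ for $c$ minus its trace, and $\cA_i^\circ$ for the set of centred elements of $\cA_i$. A \emph{reduced word} is a non-empty product of letters taken alternately from $\cA_1^\circ$ and $\cA_2^\circ$. Multiplication identifies the algebra generated by $\cA_1$ and $\cA_2$ with
\begin{equation}\label{eqn:words}
\bC1\oplus\bigoplus_{k\geq1}\ \bigoplus_{i_1\neq i_2\neq\cdots\neq i_k}\cA_{i_1}^\circ\otimes\cdots\otimes\cA_{i_k}^\circ .
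\end{equation}
The sum is orthogonal, and the inner product on each summand is the tensor product one \cite{VDN}.
\end{review}

\begin{lemma}\label{lem:inj}
Let $x$ be selfadjoint and free from $\cB$, and let $Q\in\BX$ have degree at most $D$. Then $Q(x)$ is a linear combination of $1$ and of reduced words whose letters from $W^*(x)$ are polynomials in $x$ of degree at most $D$. If $\Spec(x)$ has more than $D$ points and $Q(x)=0$, then $Q=0$.
\end{lemma}

\begin{proof}
Let $V$ be the space of $g\in\bC[X]$ of degree at most $D$ for which $g(x)$ is centred. By repeatedly centring letters and merging neighbours, we write $Q$ as a linear combination of $1$ and of alternating products of elements of $V$ and $\cB^\circ$. This gives the first claim. If $\Spec(x)$ has more than $D$ points, then $g\mapsto g(x)$ is injective on $V$, and the second claim follows from \eqref{eqn:words}.
\end{proof}

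\begin{notation-and-remark}\label{not:F}
Consider reduced words for $W^*(a)$ and $\cB$. Let $F\subseteq H$ be the closed span of $1$ and of the reduced words whose last letter is in $\cB^\circ$. Left multiplication by $\cB$ preserves $F$, and left multiplication by $a$ preserves $F\ominus\bC1$. For $s\in\bR$ define a selfadjoint operator $a_s$ on $F$ by
\[
a_s1=s1,\qquad a_s\xi=a\xi\quad\text{for }\xi\in F\ominus\bC1 .
\]
Thus $a_s=a_0+s\Pi_0$, where $\Pi_0$ is the projection onto $\bC1$. For $Q\in\BX$ we obtain an operator $Q(a_s)$ on $F$, and we put $y_s=P(a_s)$.

By \eqref{eqn:words}, sending $\xi f(a)$ to the function $s\mapsto f(s)\xi$ defines a unitary from $H$ onto $L^2(\mu;F)$. Under this unitary, right multiplication by $a$ becomes multiplication by $s$. Left multiplication by $Q(a)$ acts as $Q(a_s)$ in the fibre over $s$, as one checks for $Q=X$ and for $Q\in\cB$.

We record two formulas. For $\xi\in F$ one has $a\xi=a_s\xi+\varphi(\xi)(a-s)$. Applying this to each $X$ of a monomial, from right to left, gives
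\begin{equation}\label{eqn:telescope}
Q(a)\xi=Q(a_s)\xi+\sum\varphi\bigl(Q''(a_s)\xi\bigr)\,Q'(a)(a-s),\qquad\xi\in F.
\end{equation}
Next, let $\Pi$ be the projection of $H$ onto $F$, and view elements of $\cA$ as left multiplication operators. Then $\Pi$ commutes with $\cB$, and $\Pi-\Pi_0$ commutes with $a$. Hence $[\Pi,a]\eta=\varphi(a\eta)1-\varphi(\eta)a$, and the Leibniz rule gives
\begin{equation}\label{eqn:comm}
[\Pi,Q(a)]\eta=\sum\Bigl(\varphi\bigl(aQ''(a)\eta\bigr)\,Q'(a)-\varphi\bigl(Q''(a)\eta\bigr)\,Q'(a)a\Bigr),\qquad\eta\in H.
\end{equation}
\end{notation-and-remark}

The next fact is standard.

\begin{lemma}\label{lem:commutant}
Let $e$ be the spectral projection of $a$ for the set of points which are not atoms of $\mu$. If $x\in\cA$ commutes with $a$ and $x=xe$, then $x\in W^*(a)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:words}, the $W^*(a)$-bimodule $H\ominus L^2(W^*(a))$ is $L^2(\mu\times\mu;K)$, where $K$ is the closed span of the reduced words which begin and end in $\cB^\circ$. The component of $x$ in this space vanishes off $\{(s,s):\mu(\{s\})=0\}$, which is a $(\mu\times\mu)$-null set.
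\end{proof}

\section{The two disintegrations of the overlap measure}\label{sec:dis}

\begin{review}\label{rev:fatou}
We use the relative Fatou theorem \cite{Doob}. If $\rho$ and $\nu\neq0$ are finite positive measures on $\bR$, then for $\nu$-almost every $t$ the ratio $\im G_\rho(t+i\varepsilon)/\im G_\nu(t+i\varepsilon)$ converges, as $\varepsilon\downarrow0$, to the density at $t$ of the part of $\rho$ which is absolutely continuous with respect to $\nu$.

Take $\nu=\mu$, and let $\rho$ be Lebesgue measure on a large interval. We get $\liminf_{\varepsilon\downarrow0}|\im G_\mu(s+i\varepsilon)|>0$ for $\mu$-almost every $s$, and therefore
\begin{equation}\label{eqn:diverge}
\int_\bR\frac{d\mu(s')}{(s'-s)^2}=\infty\qquad\text{for $\mu$-almost every $s$.}
\end{equation}
\end{review}

\begin{notation-and-remark}
Let $k_s$ be the spectral measure of $y_s$ at the vector $1$. It depends weakly continuously on $s$. The overlap measure is the joint spectral measure, at $1\in H$, of right multiplication by $a$ and left multiplication by $y$. So the description of $H$ as $L^2(\mu;F)$ gives the first of the two disintegrations
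\begin{equation}\label{eqn:dis}
d\muov(s,t)=d\mu(s)\,dk_s(t)=d\mu_y(t)\,d\kappa_t(s).
\end{equation}
The second one defines a Borel family of probability measures $\kappa_t$ on $\Spec(a)$. We put
\[
R(z,s)=G_{k_s}(z)=\langle(z-y_s)^{-1}1,1\rangle,\qquad
o_\varepsilon(s,t)=\frac{\im R(t+i\varepsilon,s)}{\im G_{\mu_y}(t+i\varepsilon)} .
\]
In Section \ref{sec:formula} we check that this $R$ is the one in \eqref{eqn:R}. Note that $o_\varepsilon>0$ and $\int o_\varepsilon(s,t)\,d\mu(s)=1$.
\end{notation-and-remark}

\begin{lemma}\label{lem:rational}
For $z\in\bC^+$, the function $R(z,\cdot)$ is a quotient of two polynomials of degree at most $n$, whose denominator has no real zeros.
\end{lemma}

\begin{proof}
Write $\partial P=\sum_{j=1}^nP_j'\otimes P_j''$. Then $y_s-y_{s'}=(s-s')\sum_jP_j'(a_s)\Pi_0P_j''(a_{s'})$. Since $\Pi_0$ has rank one, the resolvent identity gives functions $f_j,g_j$ with
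\[
R(z,s)-R(z,s')=(s-s')\sum_{j=1}^nf_j(s)g_j(s').
\]
Choose distinct $s_0,\dots,s_n\in\bR$, and scalars $c_0,\dots,c_n$, not all zero, such that $\sum_ic_ig_j(s_i)=0$ for every $j$. Then
\[
R(z,s)\sum_{i=0}^n\frac{c_i}{s-s_i}=\sum_{i=0}^n\frac{c_iR(z,s_i)}{s-s_i}.
\]
Multiply by $\prod_i(s-s_i)$ and cancel common factors. No real pole remains, because $R(z,\cdot)$ is continuous on $\bR$.
\end{proof}

\begin{proposition}\label{prop:posterior}
For $\mu_y$-almost every $t$ there are a set $Z_t\subseteq\bR$ of at most $n$ points and a quotient $\rho_t$ of two polynomials of degree at most $2n$, such that $d\kappa_t=\rho_t\,d\mu$ on $\bR\setminus Z_t$.
\end{proposition}

\begin{proof}
If $\Spec(a)$ has at most $2n$ points, this follows by interpolation. So assume that it has more.

For a continuous $f\geq0$, the measure $\int f(s)k_s\,d\mu(s)$ has density $t\mapsto\int f\,d\kappa_t$ with respect to $\mu_y$, by \eqref{eqn:dis}. Review \ref{rev:fatou} then gives $\int f(s)o_\varepsilon(s,t)\,d\mu(s)\to\int f\,d\kappa_t$ for $\mu_y$-almost every $t$. Using a countable dense set of functions $f$, we see that $o_\varepsilon(\cdot,t)\mu\to\kappa_t$ weakly for $\mu_y$-almost every $t$. Fix such a $t$.

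By Lemma \ref{lem:rational}, $o_\varepsilon(\cdot,t)=N_\varepsilon/D_\varepsilon$, where $N_\varepsilon$ and $D_\varepsilon$ have degree at most $2n$ and are positive on $\bR$. Normalize them so that the maximum of $D_\varepsilon$ on $\Spec(a)$ is $1$. Then $\int N_\varepsilon\,d\mu\leq1$. Both the supremum norm on $\Spec(a)$ and the $L^1(\mu)$-norm are norms on the polynomials of degree at most $2n$. So along a sequence $\varepsilon\to0$ we have $N_\varepsilon\to N$ and $D_\varepsilon\to D\neq0$. As $D\geq0$ on $\bR$, its set $Z_t$ of real zeros has at most $n$ points. Off $Z_t$, the quotients converge locally uniformly to $\rho_t=N/D$, and the claim follows.
\end{proof}

\section{Consequences of a singular part}\label{sec:sing}

\begin{proposition}\label{prop:eigen}
Suppose that $\muov$ is not absolutely continuous with respect to $\mu\times\mu_y$. Then $\mu$ is not purely atomic, and there are uncountably many pairs $(s,t)\in\bR^2$, with pairwise distinct values of $t$, such that:
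\begin{itemize}
\item[(a)] $t$ is an eigenvalue of $y_s$;
\item[(b)] $\mu(\{s\})=0$ and $\mu_y(\{t\})=0$;
\item[(c)] $\int(s'-s)^{-2}d\mu(s')=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
After redefining $\kappa_t=\mu$ on a Borel null set, we may assume that Proposition \ref{prop:posterior} holds for all $t$. The Borel set
\[
\Sigma=\{(s,t):\kappa_t(\{s\})>0,\ \mu(\{s\})=0\}
\]
then has at most $n$ points over each $t$. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris}, its projection $T$ to the $t$-axis is Borel, and there is a Borel map $\sigma:T\to\Spec(a)$ whose graph $\Sigma_0=\{(\sigma(t),t):t\in T\}$ lies in $\Sigma$. For $t\notin T$ one has $\kappa_t\ll\mu$. Hence $\mu_y(T)>0$, and so $\muov(\Sigma_0)>0$. Extend $\sigma$ to $\bR$ by giving it a constant value outside $\Spec(a)$. For $s\in\Spec(a)$, let $k_s'$ be the restriction of $k_s$ to $\sigma^{-1}(\{s\})$. Then $k'_s\neq0$ on a set of positive $\mu$-measure, and this set contains no atom of $\mu$.

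We claim that $k_s'$ has finite support for $\mu$-almost every $s$. Let $v$ be the orthogonal projection of $1$ onto $\{\eta\in H:\sigma(y)\eta=\eta a\}$. By the mean ergodic theorem, $v$ is an $L^2$-limit of averages of the unitaries $e^{ir\sigma(y)}e^{-ira}$, $r\in\bR$. Thus $v\in\cA$. The joint spectral measure at $v$ of right multiplication by $a$ and left multiplication by $y$ is the restriction of $\muov$ to $\Sigma_0$. In particular $v=ve$, with $e$ as in Lemma \ref{lem:commutant}.

For an interval $I$, put $v_I=\mathbf 1_I(y)v$. From $\sigma(y)v_I=v_Ia$ we see that $v_I^*v_I$ commutes with $a$, so it lies in $W^*(a)$ by Lemma \ref{lem:commutant}. Moreover
\[
\varphi\bigl(v_I^*v_If(a)\bigr)=\int f(s)\,k_s'(I)\,d\mu(s)
\]
for bounded Borel $f$. Thus $v_I^*v_I$ is the function $s\mapsto k'_s(I)$ applied to $a$. The left and right supports of $v_I$ have the same trace, and the left support is below $\mathbf 1_I(y)$. Therefore
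\[
\mu\bigl(\{s:k_s'(I)>0\}\bigr)\leq\mu_y(I).
\]
Let $N_j(s)$ be the number of half-open dyadic intervals of length $2^{-j}$ charged by $k'_s$. Summing over these intervals gives $\int N_j\,d\mu\leq1$. Since $N_j$ increases with $j$, we get $\sup_jN_j(s)<\infty$ almost everywhere, which proves the claim.

So there is a set of positive $\mu$-measure, free of atoms of $\mu$, on which $k_s$ has an atom $t_s$ with $\sigma(t_s)=s$. By \eqref{eqn:diverge} we may assume that (c) holds on this set. The set is uncountable, the $t_s$ are distinct, and $t_s$ is an eigenvalue of $y_s$. It remains to discard the countably many $s$ for which $t_s$ is an atom of $\mu_y$.
\end{proof}

We now turn each of these eigenvalues into a pair of polynomial equations.

\begin{proposition}\label{prop:identity}
Let $(s,t)$ satisfy {\rm (a), (b), (c)}, and let $0\neq\xi\in F$ be such that $y_s\xi=t\xi$. There exist $p,q,r\in\cP$ such that, in $H$,
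\begin{equation}\label{eqn:pair}
(y-t)\,\xi=p(a)(a-s),\qquad q(a)\,\xi=1+r(a)(a-s).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqn:telescope}, the first equation holds with $p=\sum\varphi(P''(a_s)\xi)P'$.

\emph{Step 1: $p(a)\notin(y-t)H$.} Suppose that $p(a)=(y-t)\eta$. Left multiplication by $y-t$ is injective on $H$, by (b), so $\xi=\eta(a-s)$. In $L^2(\mu;F)$ the vector $\xi$ is a non-zero constant function. Hence $\eta$ is the function $s'\mapsto\xi/(s'-s)$, which is not square integrable by (c). This is a contradiction.

\emph{Step 2: a finite-dimensional $a$-invariant space.} Let $\cL$ be the space of all linear functionals on $H$, not necessarily continuous, which vanish on $(y-t)H$. If $\ell\in\cL$, then $\tilde\ell(\eta)=\ell(\eta a)$ defines an element $\tilde\ell\in\cL$. Put $W=p\,(X-s)$ and
\[
\eta_\ell=\sum\ell\bigl(W'(a)\bigr)\,W''(a)-\sum\ell\bigl(P'(a)\bigr)\,P''(a)\xi,\qquad\ell\in\cL .
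\]
These vectors form a finite-dimensional subspace $K\subseteq H$.

Let $x$ belong to the algebra generated by $a$ and $\cB$. It is a finite combination of $1$ and reduced words, so $\Pi(x)\in\cA$. The first equation in \eqref{eqn:pair} gives $(y-t)\xi x=W(a)x$ and $(y-t)\xi\,\Pi(x)=W(a)\Pi(x)$. Apply $\Pi$ to the former and subtract the latter:
\[
[\Pi,W(a)]x-[\Pi,y](\xi x)=(y-t)\bigl(\Pi(\xi x)-\xi\,\Pi(x)\bigr).
\]
Every $\ell\in\cL$ annihilates the right-hand side. By \eqref{eqn:comm}, its value on the left-hand side is $\varphi\bigl((a\eta_\ell-\eta_{\tilde\ell})x\bigr)$. The elements $x$ are dense in $H$, so $a\eta_\ell=\eta_{\tilde\ell}$. Thus $aK\subseteq K$.

\emph{Step 3: the second equation.} The eigenvalues of $a$ on $K$ are atoms of $\mu$, and $s$ is not an atom. So there is $\chi\in\bC[X]$ with $\chi(a)K=0$ and $\chi(s)=1$. By Step 1 we can choose $\ell\in\cL$ with $\ell(p(a))=1$. Since $\partial W=p\otimes1+\sum p'\otimes p''(X-s)$, we have
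\[
\eta_\ell=1+r_0(a)(a-s)-q_0(a)\xi
\]
for some $q_0,r_0\in\cP$. The equality $\chi(a)\eta_\ell=0$ is the second equation in \eqref{eqn:pair}, with $q=\chi q_0$ and $r=\chi r_0+(\chi-1)/(X-s)$.
\end{proof}

\section{Changing the signal, via the von Neumann rank}\label{sec:change}

\begin{review}
Let $(\cN,\tau)$ be a $W^*$-probability space. The \emph{rank} $\rk T$ of a rectangular matrix $T$ over $\cN$ is the value of $\mathrm{Tr}\otimes\tau$ on its support projection. We use the following standard properties (see e.g.\ \cite[Section 2]{ACSY}). Only the zero matrix has rank $0$. The rank of a product is at most the rank of each factor, and the rank of a sum is at most the sum of the ranks. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, with equality in the block diagonal case.
\end{review}

Although there are no minors in this setting, rank conditions are still algebraic.

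\begin{lemma}\label{lem:zariski}
Let $T:\bC^N\to M_k(\cN)$ be a polynomial map, and let $c\geq0$. Then $S=\{\theta\in\bC^N:\rk T(\theta)\leq c\}$ is Zariski closed.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of the Zariski closure of $S$, so that $S\cap Z$ is Zariski dense in $Z$, and let $\theta_0\in Z$. Let $\cO$ be the coordinate ring of $Z$, let $\cO_j\subseteq\cO$ be the image of the polynomials of degree at most $j$, and put $h_j=\dim\cO_j$. If $T$ has degree at most $d$, then multiplication by $T$ maps $\cN^k\otimes\cO_j$ into $\cN^k\otimes\cO_{j+d}$. This map is given by a matrix $T_j$ over $\cN$, whose rank does not depend on the bases chosen in $\cO_j$ and $\cO_{j+d}$.

By density, there are $h_{j+d}$ points $\theta_i\in S\cap Z$ at which the evaluations form a basis of the dual of $\cO_{j+d}$. In these coordinates, the $i$-th block row of $T_j$ is $T(\theta_i)$ times a scalar matrix. Hence $\rk T_j\leq c\,h_{j+d}$.

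For a lower bound, let $\fm\subseteq\cO$ be the maximal ideal of $\theta_0$. Since $\cO$ is a Noetherian domain, $\bigcap_i\fm^i=0$ by Krull's theorem. So $\cO_j$ has a basis $f_1,\dots,f_{h_j}$, with $f_\alpha\in\fm^{i_\alpha}$ and $i_1\leq i_2\leq\cdots$, such that for each $i$ the $f_\alpha$ with $i_\alpha=i$ are linearly independent modulo $\fm^{i+1}$. Choose linear functionals $\ell_\alpha$ on $\cO$ which vanish on $\fm^{i_\alpha+1}$ and satisfy $\ell_\alpha(f_\beta)=\delta_{\alpha\beta}$ when $i_\beta=i_\alpha$. As $T-T(\theta_0)\in M_k(\cN)\otimes\fm$, we get
\[
(\mathrm{id}\otimes\ell_\alpha)(Tf_\beta)=\delta_{\alpha\beta}\,T(\theta_0)\qquad\text{for }\beta\geq\alpha .
\]
Thus the product of a scalar matrix with $T_j$ is block triangular, with $h_j$ diagonal blocks equal to $T(\theta_0)$. Altogether,
\[
h_j\,\rk T(\theta_0)\leq\rk T_j\leq c\,h_{j+d}\qquad\text{for all }j.
\]
Since $1\leq h_j\leq(j+1)^N$, we have $\inf_jh_{j+d}/h_j=1$. Hence $\theta_0\in S$.
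\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that $\muov$ is not absolutely continuous with respect to $\mu\times\mu_y$. Then there are a non-constant real polynomial $\lambda$ and a finite set $E\subseteq\bC$ with the following properties.

\noindent $1^o$ $P(s1)=\lambda(s)1$ for all $s\in\bC$.

\noindent $2^o$ For every $W^*$-probability space $(\cN,\tau)$ containing $\cB$ as a unital subalgebra, every $x\in\cN$ and every $s\in\bC\setminus E$, one has $\rk\bigl(P(x)-\lambda(s)\bigr)\leq\rk(x-s)$.
\end{proposition}

\begin{proof}
We use Propositions \ref{prop:eigen} and \ref{prop:identity}. Since $\cP$ has countable dimension, some finite-dimensional subspace $V\subseteq\cP$ contains $p,q,r$ for infinitely many of the pairs $(s,t)$. For $x\in\cN$ as in $2^o$ and $\theta=(s,t,p,q,r)\in\bC^2\times V^3$, put
\[
T_x(\theta)=\begin{pmatrix}P(x)-t&p(x)(x-s)\\ q(x)&1+r(x)(x-s)\end{pmatrix},\qquad
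Z_x=\{\theta:\rk T_x(\theta)\leq1\}.
\]
Each $Z_x$ is an algebraic set, by Lemma \ref{lem:zariski}.

\emph{Step 1: a curve in $Z_a$.} If \eqref{eqn:pair} holds, then the kernel of $T_a(\theta)$ on $H\oplus H$ contains $(\xi c,-c)$ for every $c\in\cA$. The second coordinate thus maps this kernel onto a dense subspace of $H$. So the kernel projection has trace at least $1$, and $\theta\in Z_a$. It follows that the coordinate $t$ takes infinitely many values on $Z_a$, and is non-constant on some irreducible component. Any two points of an irreducible variety lie on an irreducible curve in it. Hence $Z_a$ contains an irreducible algebraic curve $C$ on which $t$ is non-constant.

\emph{Step 2: $C\subseteq Z_x$ for every $x$.} The coordinates are meromorphic functions on the compact Riemann surface associated to $C$, and $t$ has a pole there. A local parameter at the pole gives a non-constant holomorphic map $\zeta\mapsto\theta(\zeta)\in C$ on a punctured disc, meromorphic at $0$, with $t(\zeta)\to\infty$ as $\zeta\to0$. For fixed $x$ and small $\zeta$, the element $P(x)-t(\zeta)$ is invertible. Taking the Schur complement, we get $\rk T_x(\theta(\zeta))=1+\rk S_x(\zeta)$, where
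\[
S_x(\zeta)=1+r(x)(x-s)+\sum_{j\geq0}t^{-j-1}\,q(x)P(x)^jp(x)(x-s)
\]
and $s,t,p,q,r$ are evaluated at $\zeta$. Since $1/t$ vanishes at $\zeta=0$, only finitely many $j$ contribute to each Laurent coefficient of $S_x$. These coefficients therefore have the form $Q_i(x)$, with polynomials $Q_i\in\BX$ which do not depend on $x$.

As $C\subseteq Z_a$, we have $S_a=0$, so $Q_i(a)=0$ for all $i$. The measure $\mu$ is not purely atomic, so $\Spec(a)$ is infinite, and Lemma \ref{lem:inj} gives $Q_i=0$. Hence $S_x=0$ for every $x$. The algebraic set $Z_x$ thus contains infinitely many points of $C$, and so it contains $C$.

\emph{Step 3: conclusion.} Let $\theta\in C$, and let $e\in\cN$ be the kernel projection of $x-s$. Then
\[
T_x(\theta)\begin{pmatrix}1&0\\0&e\end{pmatrix}=\begin{pmatrix}P(x)-t&0\\q(x)&e\end{pmatrix}
\]
has rank at most $1$. Therefore
\begin{equation}\label{eqn:rankineq}
\rk\bigl(P(x)-t\bigr)\leq1-\tau(e)=\rk(x-s).
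\end{equation}
Taking $x=s1$ gives $P(s1)=t1$ for all $\theta\in C$. So the coordinate $s$ is also non-constant on $C$, and it takes all complex values outside a finite set $E$. The $\cB$-valued polynomial $s\mapsto P(s1)$ is scalar off $E$, so it equals $\lambda(s)1$ for a scalar polynomial $\lambda$. We have $t=\lambda(s)$ on $C$, so $\lambda$ is non-constant, and it is real because $P=P^*$. This proves $1^o$, and \eqref{eqn:rankineq} is $2^o$.
\end{proof}

\section{Polynomials with finite spectrum, and proof of the main theorem}\label{sec:proof}

\begin{notation}
In the setting of Review \ref{rev:words}, let $w$ be an element of the algebra \eqref{eqn:words}. Its \emph{length} is the largest $k$ for which it has a non-zero component with $k$ letters. There are two summands of each length $k\geq1$. We let $\deg_i w$ be the largest number of letters from $\cA_i^\circ$ in a non-zero component of $w$.

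Let $\{i,j\}=\{1,2\}$ and $k\geq1$. The summands with exactly $k$ letters from $\cA_i^\circ$ add up to $\cA_j\otimes E_k\otimes\cA_j$, where $E_k=\cA_i^\circ\otimes\cA_j^\circ\otimes\cdots\otimes\cA_i^\circ$ has $2k-1$ factors. If $k=\deg_iw$, we denote by $\Top_i(w)$ the part of $w$ in this space. We let $L_i(w)$ be the smallest subspace of $\cA_j$ such that $\Top_i(w)\in L_i(w)\otimes E_k\otimes\cA_j$.
\end{notation}

\begin{lemma}\label{lem:growth}
Let $w$ be a selfadjoint element of \eqref{eqn:words} with finite spectrum.

\noindent $1^o$ If $w$ has length $k\geq1$, then only one of its two components of length $k$ is non-zero.

\noindent $2^o$ If $\deg_iw\geq1$, then $L_i(w)$ is spanned by a single unitary.
\end{lemma}

\begin{proof}
The powers of $w$ span a finite-dimensional space, so their lengths and degrees are bounded.

$1^o$ Suppose that both components are non-zero. Each component of length $2k$ of $w^2$ is the tensor product of two components of length $k$ of $w$, so both are non-zero. By iteration, $w^{2^l}$ has length $2^lk$ for all $l$, a contradiction.

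$2^o$ Put $k=\deg_iw$ and $L=L_i(w)$, and suppose that $L$ is not spanned by a single unitary. Then no $0\neq c\in L$ satisfies $c^*L\subseteq\bC1$. Indeed, $c^*c$ would be a scalar, so $c$ would be a multiple of a unitary because $\cA_j$ is finite, and then $L=\bC c$.

Write $\Top_i(w)=\sum_\alpha c_\alpha\otimes\eta_\alpha$, where $(c_\alpha)$ is a basis of $L$. The $\eta_\alpha\in E_k\otimes\cA_j$ are linearly independent, by minimality of $L$. Since $w=w^*$, we also have $\Top_i(w)=\sum_\alpha\eta_\alpha^*\otimes c_\alpha^*$. Now $\deg_i(w^2)\leq2k$, and the part of $w^2$ with $2k$ letters from $\cA_i^\circ$ is
\[
\sum_\alpha\eta_\alpha^*\otimes\vartheta_\alpha,\qquad\vartheta_\alpha=\sum_\beta(c_\alpha^*c_\beta)^\circ\otimes\eta_\beta .
\]
(The scalar part of $c_\alpha^*c_\beta$ merges two letters from $\cA_i^\circ$, so it does not contribute.) A linear relation among the $\vartheta_\alpha$ would give a non-zero $c\in L$ with $c^*L\subseteq\bC1$. So they are linearly independent, and $\deg_i(w^2)=2k$. Moreover, $L_i(w^2)$ and $L_i(w)$ both equal the smallest subspace $L'\subseteq\cA_j$ such that all the $\eta_\alpha^*$ lie in $L'\otimes E_k$. We can therefore iterate, and get $\deg_i(w^{2^l})=2^lk$ for all $l$, a contradiction.
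\end{proof}

\begin{proposition}\label{prop:finite}
Let $Q=Q^*\in\BX$ have degree $D\geq1$. Let $x$ be selfadjoint and free from $\cB$, with more than $2D$ points in its spectrum. If $Q(x)$ has finite spectrum, then $Q=u\,g(X)\,u^*$ for a unitary $u\in\cB$ and some $g\in\bC[X]$.
\end{proposition}

\begin{proof}
Take $\cA_1=W^*(x)$, $\cA_2=\cB$ and $w=Q(x)$. By Lemma \ref{lem:inj}, $w\notin\cB$, so $k=\deg_1w\geq1$. Lemma \ref{lem:growth}.$2^o$ and selfadjointness give $\Top_1(w)=u\otimes w_0\otimes u^*$, with $u\in\cB$ unitary and $0\neq w_0\in E_k$. Replacing $Q$ by $u^*Qu$, we may assume that $u=1$.

Then $w-w_0$ has at most $k-1$ letters from $\cA_1^\circ$ in each component. So its length is at most $2k-1$, and its only possible component of that length begins and ends in $\cB^\circ$. As $w_0$ is a non-zero component of length $2k-1$ of the other type, Lemma \ref{lem:growth}.$1^o$ shows that $w-w_0$ has length at most $2k-2$.

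Suppose that $k\geq2$. Then $\deg_2w=k-1\geq1$, and $w_0$ is one of the components of $\Top_2(w)$. Since $w_0$ begins in $\cA_1^\circ$, we have $L_2(w)\neq\bC1$. By Lemmas \ref{lem:growth}.$2^o$ and \ref{lem:inj}, $L_2(w)$ is spanned by a unitary $f(x)$, where $f$ is a non-constant polynomial of degree at most $D$. But then $|f|^2-1$ is a non-zero polynomial on $\bR$, of degree at most $2D$, which vanishes on $\Spec(x)$. This is impossible.

So $k=1$ and $w\in\cA_1$. By Lemma \ref{lem:inj}, $w=g(x)$ with $\deg g\leq D$, and $Q=g(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\muov$ is not absolutely continuous with respect to $\mu\times\mu_y$. Condition (i) holds by Proposition \ref{prop:eigen}. Let $\lambda$ and $E$ be as in Proposition \ref{prop:transfer}. As $\lambda$ is non-constant, the degree $D$ of $P$ is at least $1$. Put $k=2D+1$, and choose $s_1,\dots,s_k\in\bR\setminus E$ such that the numbers $\lambda(s_i)$ are distinct. In the tracial free product $\bC^k*\cB$, let $x$ be free from $\cB$ and uniformly distributed on $\{s_1,\dots,s_k\}$.

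By Proposition \ref{prop:transfer}.$2^o$, the selfadjoint element $P(x)$ has an atom of mass at least $1/k$ at each of the $k$ points $\lambda(s_i)$. So these points are its whole spectrum. Proposition \ref{prop:finite} gives $P=ug(X)u^*$, and evaluation at scalars shows that $g=\lambda$. Thus $y=u\lambda(a)u^*$.

It remains to compute the overlap measure of an arbitrary $y$ of this form. By freeness, for bounded Borel functions $f_1,f_2$,
\[
\varphi\bigl(f_1(a)\,uf_2(a)u^*\bigr)=|\varphi(u)|^2\,\varphi\bigl(f_1(a)f_2(a)\bigr)+\bigl(1-|\varphi(u)|^2\bigr)\,\varphi(f_1(a))\,\varphi(f_2(a)).
\]
Consequently
\[
\muov=|\varphi(u)|^2\,(\mathrm{id},\lambda)_*\mu+\bigl(1-|\varphi(u)|^2\bigr)\,\mu\times\mu_y .
\]
Since $\mu_y=\lambda_*\mu$, the map $(\mathrm{id},\lambda)$ sends atoms of $\mu$ to atoms of $\mu\times\mu_y$. The image of the continuous part of $\mu$ is carried by $\{(s,\lambda(s)):\mu(\{s\})=0\}$. This set is $(\mu\times\mu_y)$-null, because $\lambda$ is finite-to-one. So the singular part is as stated, and it is non-zero exactly when (i) holds and $\varphi(u)\neq0$.
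\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Take $\cB=W^*(b)$, and suppose that there is no overlap function. By Theorem \ref{thm:main} and Lemma \ref{lem:inj}, $P(X,b)=u\lambda(X)u^*$ in $\BX$. The top degree part of the right-hand side is a non-zero multiple of $u\otimes1\otimes\cdots\otimes1\otimes u^*$. On the left-hand side, all tensor factors lie in the span of $1,b,\dots,b^d$. So $u=g(b)$ with $\deg g\leq d$.

The elements $1,b,\dots,b^d$ are linearly independent, so it follows that $P=g(Y)\lambda(X)\bar g(Y)$ in $\bC\langle X,Y\rangle$, where $\bar g$ has the conjugate coefficients. In particular $d=2\deg g$. Then $g\bar g-1$ has degree $d$ and vanishes on $\Spec(b)$, which is a contradiction.

For the last assertion, let $\Spec(b)$ have $d$ points, let $\chi$ be the minimal polynomial of $b$, and take $P=X+\chi(Y)$, with $\mu$ non-atomic.
\end{proof}

\begin{remark}
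For even $d=2j$, the threshold is also attained with $y\neq a$. Let $g$ be twice the Chebyshev polynomial of the first kind of degree $j$. The equation $g^2=1$ has $d$ real solutions. Let $b$ have these as its spectrum, with weights chosen so that $\varphi(g(b))\neq0$. Then $y=g(b)\,a\,g(b)$ satisfies condition (ii) of Theorem \ref{thm:main}.
\end{remark}

\section{The overlap function, via subordination}\label{sec:formula}

\begin{review}\label{rev:lin}
A \emph{selfadjoint linearization} of $P$ is a matrix $L=\gamma\otimes X+\beta$, with $\gamma\in M_m(\bC)$ and $\beta\in M_m(\cB)$ selfadjoint, which has the following property. When $L$ is split into blocks according to $m=1+(m-1)$, the block $L_{22}$ is invertible over $\BX$, and $P=L_{11}-L_{12}L_{22}^{-1}L_{21}$. Such an $L$ always exists \cite{Anderson,BMS}: write $P$ as a selfadjoint polynomial in $X$ and finitely many selfadjoint elements of $\cB$, and linearize that polynomial. By the Schur complement formula, $ze_{11}-L(x)$ is invertible whenever $z-P(x)$ is, and the $(1,1)$ entry of its inverse is $(z-P(x))^{-1}$.

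The elements $\gamma\otimes a$ and $\beta$ are free over $M_m(\bC)$. By \cite{Voiculescu} (see also \cite[Section 5]{BBC}), there is an analytic self-map $\omega$ of $\{\Lambda\in M_m(\bC):\im\Lambda>0\}$ such that
\begin{equation}\label{eqn:subord}
\bigl(\mathrm{id}\otimes E(\,\cdot\mid a)\bigr)\bigl[(\Lambda-L(a))^{-1}\bigr]=\bigl(\omega(\Lambda)-\gamma\otimes a\bigr)^{-1}.
\end{equation}
It can be computed by the fixed point iteration of \cite{BMS}.
\end{review}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $J:\bC^m\to\bC^m\otimes F$ be the isometry $Jv=v\otimes1$, so that $L(a_s)=L(a_0)+sJ\gamma J^*$. Suppose that $\im\Lambda>0$, or that $\Lambda=ze_{11}$ with $z\in\bC^+$. Then we can define
\[
\Gamma_s(\Lambda)=J^*\bigl(\Lambda-L(a_s)\bigr)^{-1}J,\qquad s\in\bR .
\]
The resolvent identity gives $\Gamma_s=\Gamma_0+s\Gamma_0\gamma\Gamma_s$, and hence
\begin{equation}\label{eqn:AK}
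(I_m-s\Gamma_0\gamma)(I_m+s\Gamma_s\gamma)=I_m,\qquad\Gamma_s=(I_m-s\Gamma_0\gamma)^{-1}\Gamma_0 .
\end{equation}
If $\im\Lambda>0$, then $\im\Gamma_0(\Lambda)<0$, so $\Gamma_0(\Lambda)$ is invertible and $\Gamma_s(\Lambda)=(\Gamma_0(\Lambda)^{-1}-s\gamma)^{-1}$. By Notation and Remark \ref{not:F}, the left-hand side of \eqref{eqn:subord} is the function $s\mapsto\Gamma_s(\Lambda)$ applied to $a$. It follows that $\omega(\Lambda)^{-1}=\Gamma_0(\Lambda)$. By continuity of inversion, the limit $\Gamma(z)$ in \eqref{eqn:R} exists and equals $\Gamma_0(ze_{11})$. The $(1,1)$ entry of $\Gamma_s(ze_{11})$ is $\langle(z-y_s)^{-1}1,1\rangle$. So, by \eqref{eqn:AK}, the function $R$ of \eqref{eqn:R} is well defined and agrees with that of Section \ref{sec:dis}.

$1^o$ By Theorem \ref{thm:main} and uniqueness of disintegration, $dk_s=\ov(s,\cdot)\,d\mu_y$ for $\mu$-almost every $s$. For such $s$, Review \ref{rev:fatou} gives \eqref{eqn:ratio} for $\mu_y$-almost every $t$. Fubini's theorem completes the argument.

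$2^o$ For each $s\in\bR$, the map $z\mapsto\Gamma_s(ze_{11})$ is analytic on $\bC^+$ with non-positive imaginary part. It therefore has finite boundary values Lebesgue almost everywhere. Passing to the boundary in the first identity of \eqref{eqn:AK}, we see that, for each $s$, the matrix $I_m-s\Gamma(t)\gamma$ is invertible for Lebesgue almost every $t$. Also $\im G_{\mu_y}(t+i\varepsilon)\to-\pi f_y(t)\neq0$ for $\mu_y^{\mathrm{ac}}$-almost every $t$. So \eqref{eqn:bulk} follows from \eqref{eqn:ratio}.

$3^o$ One has $d\kappa_t=\ov(\cdot,t)\,d\mu$ for $\mu_y$-almost every $t$, so this is Proposition \ref{prop:posterior}.
\end{proof}

\begin{example}
Let $a$ be a standard semicircular element, let $b$ be free from $a$ with distribution $\frac12(\delta_{-1}+\delta_1)$, and let $y=i(ab-ba)$. This is the example treated in \cite{CLS}. Here $n=2$, and the overlap function can be found directly.

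The elements $a$ and $bab$ are free. So, with $c=a-bab$, the pair $(a,c/\sqrt2)$ is jointly semicircular, with variances $1$ and covariance $\rho=1/\sqrt2$. Let $U_k$ be the orthonormal polynomials of the standard semicircle law. Then $\varphi\bigl(U_j(a)U_k(c/\sqrt2)\bigr)=\delta_{jk}\rho^k$, so this pair has the overlap function
\[
\sum_{k\geq0}\rho^kU_k(s)U_k(x)=\frac{1-\rho^2}{(1-\rho^2)^2-\rho(1+\rho^2)sx+\rho^2(s^2+x^2)} .
\]
Now $y=icb$ and $bcb=-c$, so $y^2=c^2$. Also, replacing $b$ by $-b$ shows that $\muov$ is invariant under $t\mapsto-t$. Setting $x=t/\sqrt2$ and symmetrizing in $t$, we obtain
\[
\ov(s,t)=\frac{1}{1+2s^2+t^2-3st}+\frac{1}{1+2s^2+t^2+3st},\qquad|s|\leq2,\ |t|\leq2\sqrt2 .
\]
For $t\neq0$ this has degree $4$ in $s$, so the bound $2n$ in Theorem \ref{thm:formula}.$3^o$ is attained. Inserting the series into \eqref{eqn:denoiser} gives, for instance, $E(a^2\mid y)=(y^2+2)/4$, in agreement with \cite{CLS}.
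\end{example}

\end{document}
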